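# Even and odd growth of Ext over graded complete intersections: a sharp theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Şega and Thompson state that, for a pair of graded modules of large complexity over a graded complete intersection, the even and odd Hilbert polynomials of Ext have the same degree and leading coefficient. We show that the claim about leading coefficients is false in general, and we determine the optimal replacement. Under weaker hypotheses than theirs, the degrees agree, two weighted multiplicities agree, and the ratio of the leading coefficients lies in an explicit interval. Every rational point of that interval occurs. When the relations have equal degrees, or the complexity is maximal, the interval is $\{1\}$ and our result strengthens theirs.

## 1. Introduction

Let $Q=k[x_1,\dots,x_n]$ be a polynomial ring over a field, with variables of positive degree. Let $f_1,\dots,f_c\in(x_1,\dots,x_n)^2$ be a homogeneous regular sequence of degrees $e_1\le\dots\le e_c$. Put $R=Q/(f_1,\dots,f_c)$ and $d=\dim R$, and let $\mathfrak m$ be the homogeneous maximal ideal of $R$.

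Let $M,N$ be finitely generated graded $R$-modules such that $\operatorname{Ext}^i_R(M,N)$ has finite length for $i\ge i_0$. For large even and large odd $i$, this length is given by polynomials $P_+$ and $P_-$ respectively. The complexity of the pair is $r=1+\max\{\deg P_+,\deg P_-\}\le c$. We assume $r\ge1$, and write $a_\pm$ for the coefficient of $i^{r-1}$ in $P_\pm(i)$. Thus $P_+$ and $P_-$ have the same degree and leading coefficient exactly when $a_+=a_-$. Set
$$\delta=\dim M+\dim N-d.$$

### Previous results

The equality $a_+=a_-$ holds for $N=k$; see Avramov [Av, 9.2.1].

For $r=c\ge2$, Moore, Piepmeyer, Spiroff and Walker [MPSW2] proved its Tor analogue when $R$ is standard graded and $\operatorname{Proj}R$ is smooth. They had treated hypersurfaces of even dimension in [MPSW1]. Walker [W] proved the case $r=c\ge2$, for Ext and Tor, for ungraded isolated singularities in characteristic zero. For local results that assume $M\otimes_RN$ has finite length, see [BJT] and [KS, §5].

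For arbitrary $r$, the strongest statement I know is the main theorem of Jorgensen, Şega and Thompson [JST, Theorem 1]. It asserts that $a_+=a_-$ if
$$r>\max\{\dim(M\otimes_RN),\ \delta\}.\tag{$*$}$$
Their Theorem 4.2 asserts the same if $r>d$, and for $r=d,d-1,d-2$ under regularity assumptions on $R$.

### New results

Let $\Sigma(M)$ be the closed set of primes at which $M$ has infinite projective dimension. It lies in $\operatorname{Supp}M\cap\operatorname{Sing}R$. Define
$$s_M=\dim\Sigma(M),\qquad s_N=\dim\Sigma(N),$$
$$B=\operatorname{Supp}M\cap\operatorname{Supp}N\cap(\Sigma(M)\cup\Sigma(N)),\qquad b=\dim B,$$
$$\Lambda=\frac{e_{c-r+1}\cdots e_c}{e_1\cdots e_r}.$$
Writing $H_L(t)$ for the Hilbert series of $L$, define the *weighted multiplicities*
$$\mu_\pm=\lim_{t\to1}\,(1-t^{-1})^r\sum_{i\ge i_0,\ (-1)^i=\pm1}H_{\operatorname{Ext}^i_R(M,N)}(t).$$
We show in Section 2 that the sums are rational functions and that the limits exist.

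**Theorem A.** *Assume one of the following.*

1. *$r>\max\{b,\delta\}$.*
2. *$r>\max\{s_M,s_N\}$, and either $r>\min\{s_M,s_N\}+1$ or $d-r$ is odd.*
3. *$r>s_M$ and $2(\dim N-r)<d-1-s_M$; or the same with $M$ and $N$ interchanged.*

*Then $\mu_+=\mu_-$, both $P_+$ and $P_-$ have degree $r-1$, and*
$$\Lambda^{-1}\le a_+/a_-\le\Lambda .$$
*In particular, $a_+=a_-$ if $e_1=e_c$ or $r=c$.*

Condition (1) weakens $(*)$, since it ignores the part of $\operatorname{Supp}(M\otimes_RN)$ where both modules have finite projective dimension. Condition (2) puts no restriction on $\dim M$ or $\dim N$. For example, it holds for every pair of complexity at least $2$ that is locally free on the punctured spectrum, however singular $R$ is. Conditions (2) and (3) immediately give the following.

**Corollary.** *Suppose $e_1=e_c$ or $r=c$, and let $\sigma=\dim\operatorname{Sing}R$. If $r\ge\sigma+2$, then $a_+=a_-$. The same holds for $r=\sigma+1$, except possibly when $d-r$ is even and both modules have dimension at least $(d+r)/2$.*

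For graded modules, the case $\sigma=0$, $r=c$ is the Ext form of the vanishing theorems of [MPSW1, MPSW2].

The bound in Theorem A cannot be improved, even under $(*)$.

**Theorem B.** *Fix integers $2\le e_1\le\dots\le e_c$ and $1\le r\le c$, and a rational number $\theta\in[\Lambda^{-1},\Lambda]$. There is a standard graded complete intersection over $\mathbb C$ with relations of these degrees, and a pair $M,N$ as above of complexity $r$, such that $\dim M<r$ and $a_+/a_-=\theta$.*

The inequality $\dim M<r$ implies $(*)$. Hence **[JST, Theorem 1] is false as stated.** It is true for a given degree sequence and complexity precisely when $e_1=e_c$ or $r=c$, and in all those cases Theorem A strengthens it. For a concrete counterexample, take
$$R=\mathbb C[x,y,u,v]/(xu-yv,\ xy^2-uv^2),\qquad N=R/(y,u).$$
Section 4 constructs a graded module $M$ of length $9$ with $P_+=3$ and $P_-=2$, and locates the gap in [JST]. Section 5 shows that none of the strict inequalities in Theorem A can be relaxed.

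**Sources of ideas.** Studying this problem through the pole of a difference of Hilbert series comes from [JST], building on [ABS]. Two-variable series and the Lefschetz theorem are used in [MPSW2] for $r=c$ and smooth $\operatorname{Proj}R$. The proof of case (1) uses Roberts's argument for Serre's vanishing conjecture [Ro1].

## 2. Weighted multiplicities and a pole criterion

Let $S=k[\chi_1,\dots,\chi_c]$ be the ring of cohomology operators, where $\chi_j$ has cohomological degree $2$ and internal degree $-e_j$. We use two standard facts [Gu, Ei, AS].

- $\operatorname{Ext}_R(M,N)$ is a finitely generated bigraded $Q\otimes_kS$-module, naturally in $M$ and $N$.
- For $R'=Q/(f_1,\dots,f_{c-1})$ there is a long exact sequence, in which we omit the arguments $(M,N)$:
$$\cdots\to\operatorname{Ext}^{i-2}_R(e_c)\xrightarrow{\pm\chi_c}\operatorname{Ext}^i_R\to\operatorname{Ext}^i_{R'}\to\operatorname{Ext}^{i-1}_R(e_c)\xrightarrow{\pm\chi_c}\operatorname{Ext}_R^{i+1}\to\cdots\tag{2.1}$$

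For a finitely generated bigraded $Q\otimes_kS$-module $L$, put $H_L(z,t)=\sum\dim_k(L^i_j)z^it^j$. This is a Laurent polynomial divided by
$$\prod_i(1-t^{\deg x_i})\prod_j(1-z^2t^{-e_j}).$$
So $H_L(\pm1,t)$ is a well-defined rational function of $t$.

**Lemma 2.1.** *For arbitrary finitely generated graded $R$-modules $M,N$,*
$$H_{\operatorname{Ext}_R(M,N)}(-1,t)=\phi(t):=\frac{H_M(t^{-1})H_N(t)}{H_R(t^{-1})}.$$

*Proof.* For $c=0$, compute with a finite graded free resolution of $M$.

For $c>0$, let $K$ and $C$ be the kernel and cokernel of $\chi_c$ on $\operatorname{Ext}_R(M,N)$, and put $e=e_c$. Then
$$H_C=(1-z^2t^{-e})H_{\operatorname{Ext}_R}+z^2t^{-e}H_K.$$
By (2.1),
$$H_{\operatorname{Ext}_{R'}}=H_C+zt^{-e}H_K=(1-z^2t^{-e})H_{\operatorname{Ext}_R}+z(1+z)t^{-e}H_K .$$
Set $z=-1$. The result follows by induction, since $H_R(t^{-1})=(1-t^{-e})H_{R'}(t^{-1})$. ∎

For a finitely generated bigraded $S$-module $L$ of dimension at most $r$, define
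$$\nu(L)=\lim_{z\to1}(1-z^2)^rH_L(z,1),\qquad \mu(L)=\lim_{t\to1}(1-t^{-1})^rH_L(1,t).$$

**Lemma 2.2.** *These limits exist and are nonnegative, and*
$$e_1\cdots e_r\,\mu(L)\le\nu(L)\le e_{c-r+1}\cdots e_c\,\mu(L).$$

*Proof.* This is the usual computation of multidegrees, as in [MS, Chapter 8]. Write $L=F/G$ with $F$ bigraded free. Replacing $G$ by an initial submodule preserves the bigraded Hilbert series, and hence the dimension.

The new quotient has a finite filtration whose factors are shifts of modules $k[\chi_i:i\in I]$ with $|I|\le r$. Such a factor contributes a monomial times $\prod_{i\in I}(1-z^2t^{-e_i})^{-1}$ to the Hilbert series. If $\gamma_I\ge0$ is the number of factors of type $I$, then
$$\nu(L)=\sum_{|I|=r}\gamma_I,\qquad \mu(L)=\sum_{|I|=r}\frac{\gamma_I}{\prod_{i\in I}e_i}.$$
The inequalities follow. ∎

The module $E=\bigoplus_{i\ge i_0}\operatorname{Ext}^i_R(M,N)$ is killed by a power of $\mathfrak m$. It is therefore finitely generated over $S$, of dimension $r$. Its even and odd parts $E_\pm$ satisfy
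$$\mu_\pm=\mu(E_\pm),\qquad a_\pm=\frac{\nu(E_\pm)}{2^{r-1}(r-1)!}.\tag{2.2}$$
Following [JST], set
$$\rho(t)=\sum_{i<i_0}(-1)^iH_{\operatorname{Ext}_R^i(M,N)}(t)-\phi(t).$$

**Proposition 2.3.** *The function $\rho$ has a pole of order at most $r$ at $t=1$. The order is less than $r$ if and only if $\mu_+=\mu_-$. In that case $a_+$ and $a_-$ are positive and $\Lambda^{-1}\le a_+/a_-\le\Lambda$.*

*Proof.* Lemma 2.1 gives $\rho(t)=H_{E_-}(1,t)-H_{E_+}(1,t)$. Hence
$$\lim_{t\to1}(1-t^{-1})^r\rho(t)=\mu_--\mu_+,$$
which proves the first two assertions.

At least one of $a_\pm$ is positive. If $\mu_+=\mu_-$, then Lemma 2.2 and (2.2) show that this common value $\mu$ is positive. They also place both $\nu(E_+)$ and $\nu(E_-)$ in the interval $[e_1\cdots e_r\,\mu,\ e_{c-r+1}\cdots e_c\,\mu]$. ∎

This is the correct form of [JST, Theorem 2], which has $a_\pm$ in place of $\mu_\pm$.

## 3. Proof of Theorem A

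By Proposition 2.3, it suffices to show that $(1-t)^{r-1}\rho(t)$ is regular at $t=1$. All poles below are at $t=1$. We write $F\equiv G$ when $F-G$ is regular there.

### 3.1. Reductions

Extend $k$ to its algebraic closure, and then make the finite free base change $x_i\mapsto y_i^{\deg x_i}$, where $\deg y_i=1$. Ext commutes with these changes. The function $\rho$ is multiplied by $\prod_i(1+t+\dots+t^{\deg x_i-1})$, which does not vanish at $1$.

The supports, and the sets $\Sigma(M),\Sigma(N),B$, are replaced by their preimages. These have the same dimensions, and $r$ is unchanged. So we may assume that $k$ is algebraically closed and $R$ is standard graded.

Every term of $\rho$ has a pole of order at most $d$. We may therefore assume $m:=d-r\ge0$.

Consider the finite list of modules consisting of $R$, $M$, $N$, the $\operatorname{Ext}^i_R(M,N)$ with $i<i_0$, and the coordinate rings of $\Sigma(M),\Sigma(N),B$. Choose linear forms $l_1,\dots,l_{r-1}$ so that, for each $L$ in the list, $l_j$ avoids all associated primes of $L/(l_1,\dots,l_{j-1})L$ other than $\mathfrak m$. Since $R$ is Cohen–Macaulay, these forms are an $R$-regular sequence. Put
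$$X_j=\operatorname{Proj}R/(l_1,\dots,l_j),\qquad \bar R=R/(l_1,\dots,l_{r-1}),\qquad Y=\operatorname{Proj}\bar R.$$
Then $Y$ is a projective complete intersection of dimension $m$, possibly singular or nonreduced.

For each $L$ in the list, the derived restriction of $\widetilde L$ to $X_j$ is its ordinary restriction. Its support has dimension $\dim L-1-j$, and is empty if this number is negative.

Let $\mathcal M,\mathcal N$ be the restrictions of $\widetilde M,\widetilde N$ to $Y$. Since $Y\to X_0$ is a regular embedding, $\mathcal E=R\mathcal Hom_Y(\mathcal M,\mathcal N)$ is the derived restriction of $R\mathcal Hom_{X_0}(\widetilde M,\widetilde N)$. So $\mathcal E$ is bounded, and its cohomology sheaves are the restrictions of the sheaves of the modules $\operatorname{Ext}^i_R(M,N)$.

Let $K^0(Y)$ and $G_0(Y)$ be the Grothendieck groups of vector bundles and of coherent sheaves. These groups, and all Chow groups, have rational coefficients. For $\alpha,\beta\in G_0(Y)$, define the rational functions
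$$h_\alpha(t)=\sum_{j\ge0}\chi(Y,\alpha(j))t^j,\qquad \Phi(\alpha,\beta)=\frac{h_\alpha(t^{-1})h_\beta(t)}{H_{\bar R}(t^{-1})}.$$
Each $h_\alpha$ has a pole of order at most $m+1$, and $H_{\bar R}$ has a pole of order exactly $m+1$. Thus changing either numerator factor by a regular function changes $\Phi$ by a regular function.

For $L$ in our list, $h_{\widetilde L|_Y}\equiv(1-t)^{r-1}H_L$. Also $H_{\bar R}=(1-t)^{r-1}H_R$. Consequently
$$(1-t)^{r-1}\phi\equiv\Phi(\mathcal M,\mathcal N),\qquad (1-t)^{r-1}\rho\equiv h_{\mathcal E}-\Phi(\mathcal M,\mathcal N).\tag{3.1}$$

We use singular Riemann–Roch [Fu, §18.3]. It provides a map $\tau:G_0(Y)\to A_*(Y)$ such that
$$\chi(Y,\alpha\otimes\beta)=\int\operatorname{ch}(\alpha)\cap\tau(\beta)\qquad(\alpha\in K^0(Y),\ \beta\in G_0(Y)).\tag{3.2}$$
For a sheaf $\mathcal F$, the class $\tau(\mathcal F)$ has no component of dimension above $\dim\operatorname{Supp}\mathcal F$. Since $Y$ is a complete intersection, $\tau(\mathcal O_Y(j))$ is a polynomial in the hyperplane class $\xi$, applied to $[Y]$.

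### 3.2. Case (1)

The function $\phi$ has pole order $\delta<r$, so $\Phi(\mathcal M,\mathcal N)\equiv0$. By (3.1), it suffices to show $h_{\mathcal E}=0$.

Let $Z_1=\operatorname{Supp}\mathcal M$, $Z_2=\operatorname{Supp}\mathcal N$ and $Z=Z_1\cap Z_2$. We may assume $Z\neq\emptyset$. Then
$$\dim Z_1+\dim Z_2=d+\delta-2r<m.\tag{3.3}$$
Since $b<r$, the scheme $Y$ misses $B$. Hence the projective scheme $Z$ lies in the open set $Y^\circ=Y\setminus(\Sigma(M)\cup\Sigma(N))$. On $Y^\circ$, the sheaves $\mathcal M$ and $\mathcal N$ have finite locally free resolutions $F$ and $G$.

We use localized Chern characters; see [Fu, §18.1 and Example 18.3.12], [Ro1] and [Ro2]. For a bounded complex of vector bundles that is exact off a closed set $T$, the operator $\operatorname{ch}^T_a$ sends classes of dimension $j$ to classes of dimension $j-a$ on $T$. These operators commute with one another and with $\xi$, and the total character is multiplicative for tensor products. The local Riemann–Roch formula gives
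$$\chi(Y,\mathcal E(j))=\int_Z\operatorname{ch}^Z(F^\vee\otimes G)\cap\tau(\mathcal O_{Y^\circ}(j)).$$
It is therefore enough to show that every class
$$\operatorname{ch}^{Z_1\cap Y^\circ}_a(F^\vee)\,\operatorname{ch}^{Z_2\cap Y^\circ}_{a'}(G)\cap[Y^\circ]\ \in A_{m-a-a'}(Z)$$
vanishes.

If $m-a'>\dim Z_2$, the operator of $G$ already kills $[Y^\circ]$. If $m-a>\dim Z_1$, commute the two operators and argue in the same way. Otherwise (3.3) gives $a+a'>m$, and the Chow group is zero. This proves case (1).

### 3.3. Removing the classes that come from projective space

Since $Y$ is Gorenstein, the derived dual $\alpha\mapsto\alpha^\vee$ is defined on $G_0(Y)$. When one of $\alpha,\beta$ is in $K^0(Y)$ and the other is in $G_0(Y)$, define the bilinear expression
$$D(\alpha,\beta)=h_{\alpha^\vee\otimes\beta}-\Phi(\alpha,\beta).$$
For all integers $i$,
$$D(\mathcal O_Y(i),\beta)\equiv0,\qquad D(\alpha,\mathcal O_Y(i))\equiv0.\tag{3.4}$$
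To see this, apply Lemma 2.1 over $\bar R$ to the pairs $(\bar R(i),L)$ and $(L,\bar R(i))$, where $L$ is any finitely generated graded module. Both pairs have only finitely many nonzero Ext modules.

Say that $\alpha\in K^0(Y)$ has *level* $g$ if
$$\int\operatorname{ch}_a(\alpha)\cap\gamma=0\qquad\text{for all }a<g\text{ and all }\gamma\in A_a(Y).$$
Then $\alpha^\vee$ also has level $g$. By (3.2), the polynomial $\chi(Y,\alpha(j))$ has degree at most $m-g$. Thus
$$h_\alpha\text{ is zero or has a pole of order at most }m+1-g.\tag{3.5}$$

**Lemma 3.1.** *Suppose $s_M<r$, and put $g_M=\lceil(d-1-s_M)/2\rceil$. Then $\mathcal M$ is perfect. Its class in $K^0(Y)$ is the sum of a class $\alpha$ of level $g_M$ and a rational combination of the $\mathcal O_Y(i)$. The analogous statement holds for $N$.*

*Proof.* The complete intersection $X'=X_{s_M}$ contains $Y$, misses $\Sigma(M)$, and has dimension $m'=d-1-s_M$. So $\widetilde M|_{X'}$ is perfect, and so is its restriction $\mathcal M$.

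We recall the weak Lefschetz theorem for $X'$ in $\ell$-adic cohomology, where $\ell\ne\operatorname{char}k$. It needs no smoothness. The complement $W=\mathbb P^{n-1}\setminus X'$ is smooth and is a union of $n-1-m'$ affine open sets. Artin vanishing and Mayer–Vietoris give $H^i(W)=0$ for $i\ge2(n-1)-m'$. By Poincaré duality, $H^i_c(W)=0$ for $i\le m'$. Hence $H^i(\mathbb P^{n-1})\to H^i(X')$ is surjective for $i<m'$.

If $a<g_M$, then $2a<m'$. So in cohomology $\operatorname{ch}_a(\widetilde M|_{X'})=q_a\xi^a$ for some $q_a\in\mathbb Q_\ell$. Chern numbers computed in Chow groups and in $\ell$-adic cohomology agree. Therefore
$$\int\operatorname{ch}_a(\widetilde M|_{X'})\cap[T]=q_a\deg T$$
for every $a$-dimensional subvariety $T\subseteq X'$. In particular, $q_a\in\mathbb Q$.

The elements $\operatorname{ch}\mathcal O(i)=e^{i\xi}$ span $\mathbb Q[\xi]/(\xi^{m+1})$. Subtract from $[\mathcal M]$ a combination of the $\mathcal O_Y(i)$ with Chern character $\sum_{a<g_M}q_a\xi^a$. The difference has level $g_M$. ∎

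In cases (2) and (3), at least one of $\mathcal M,\mathcal N$ is perfect. By (3.1), we must show $D(\mathcal M,\mathcal N)\equiv0$.

### 3.4. Case (2)

Lemma 3.1 applies to both modules and gives classes $\alpha,\beta$ of levels $g_M,g_N\ge\lceil m/2\rceil$. If $m$ is even, the hypothesis makes one of these levels at least $m/2+1$. So for either parity of $m$,
$$g_M+g_N\ge m+1.$$
By (3.4), $D(\mathcal M,\mathcal N)\equiv D(\alpha,\beta)$.

By (3.2), $\chi(Y,\alpha^\vee\otimes\beta(j))$ is a sum of numbers $\pm\int\operatorname{ch}_a(\alpha)\operatorname{ch}_{a'}(\beta)\cap\gamma$ with $a+a'\le m$. In each term $a<g_M$ or $a'<g_N$, so the term vanishes. Thus $h_{\alpha^\vee\otimes\beta}=0$.

By (3.5), $\Phi(\alpha,\beta)$ has pole order at most $m+1-g_M-g_N\le0$. Hence $D(\alpha,\beta)\equiv0$.

### 3.5. Case (3)

Suppose $s_M<r$ and $2(\dim N-r)<d-1-s_M$. We may assume $\mathcal N\ne0$. Then
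$$\dim\operatorname{Supp}\mathcal N=\dim N-r<g_M.$$
Take $\alpha$ from Lemma 3.1. By (3.4), $D(\mathcal M,\mathcal N)\equiv D(\alpha,\mathcal N)$.

All components of $\tau(\mathcal N(j))$ have dimension less than $g_M$. So (3.2) gives $h_{\alpha^\vee\otimes\mathcal N}=0$. The function $h_{\mathcal N}$ has a pole of order at most $g_M$, so (3.5) shows that $\Phi(\alpha,\mathcal N)$ is regular. Hence $D(\alpha,\mathcal N)\equiv0$.

With $M$ and $N$ interchanged the argument is the same, because $\mathcal M^\vee$ has the same support as $\mathcal M$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

From now on $k=\mathbb C$ and all variables have degree one. This section does not use Section 3.

**Lemma 4.1.** *Let $J\subset Q$ be generated by $g$ linear forms that are an $N$-regular sequence with $N/JN\cong k$. Put $I=\{i:f_i\in J\}$, and suppose that the $f_j$ with $j\notin I$ form a regular sequence on $Q/J$. Then*
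$$\sum_i\dim_k\operatorname{Ext}^i_R(R/JR,N)\,z^i=\frac{z^g}{(1-z^2)^{|I|}},$$
*and $\chi_j$ kills $\operatorname{Ext}_R(R/JR,N)$ for every $j\notin I$.*

*Proof.* Put $R_I=Q/(f_i:i\in I)$. By the regularity hypothesis, a free resolution of $Q/J$ over $R_I$ reduces to a free resolution of $R/JR$ over $R$. Hence
$$\operatorname{Ext}_R(R/JR,N)=\operatorname{Ext}_{R_I}(Q/J,N).$$
Lift the differential of the $R_I$-resolution to $Q$. Its square has entries in $(f_i:i\in I)$. By Eisenbud's construction of the operators, $\chi_j$ acts as zero for $j\notin I$.

The Koszul complex shows that $\operatorname{Ext}_Q(Q/J,N)$ is $k$, concentrated in cohomological degree $g$. Now impose the relations $f_i$, $i\in I$, one at a time, using (2.1).

Suppose the old Ext is concentrated in degrees congruent to $g$ modulo $2$. Then the new operator is surjective on the part of the new Ext of the opposite parity. That part is bounded below in degree, so it vanishes. The sequence (2.1) now breaks into short exact sequences, which show that the generating series is divided by $1-z^2$. ∎

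### 4.1. The basic example

For $2\le p\le q$, let $Q=\mathbb C[x,y,u,v]$ and
$$f_1=xu^{p-1}-yv^{p-1},\qquad f_2=xy^{q-1}-uv^{q-1}.$$
These polynomials are irreducible and not proportional, so they form a regular sequence. Put
$$R=R_{p,q}=Q/(f_1,f_2),\qquad N=R/(y,u)=\mathbb C[x,v].$$
For roots of unity $\alpha,\beta$ with $\alpha^p=1$ and $\beta^q=1$, define
$$J_\alpha=(x-\alpha y,\ u-\alpha v),\qquad J'_\beta=(x-\beta u,\ y-\beta v).$$
Substitution gives
$$\begin{aligned}
f_1&=0,& f_2&=\alpha(y^q-v^q)&&\text{in }Q/J_\alpha=\mathbb C[y,v],\\
f_2&=0,& f_1&=\beta(u^p-v^p)&&\text{in }Q/J'_\beta=\mathbb C[u,v].
\end{aligned}$$
On $N$, the generators of each of these ideals act as nonzero multiples of $x$ and $v$. So Lemma 4.1 applies with $g=2$, where $I=\{1\}$ for $J_\alpha$ and $I=\{2\}$ for $J'_\beta$.

Set
$$U_0=\bigoplus_\alpha R/J_\alpha R,\qquad V=\bigoplus_\beta R/J'_\beta R,\qquad W=\bigoplus_{\alpha,\beta}Q/(J_\alpha+J'_\beta).$$
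Since $J_\alpha+J'_\beta=(x-\alpha\beta v,\ y-\beta v,\ u-\alpha v)$, each summand of $W$ is a copy of $\mathbb C[v]$. The natural map
$$R/J_\alpha R=\mathbb C[y,v]/(y^q-v^q)\longrightarrow\bigoplus_\beta\mathbb C[y,v]/(y-\beta v)$$
is injective, and by a dimension count it is bijective in degrees at least $q-1$. Thus $U_0$ is a graded $R$-submodule of $W$ of finite colength. Likewise $V\subseteq W$, with equality in degrees at least $p-1$.

It follows that $U:=v^{p-1}U_0\cong U_0(1-p)$ is contained in $V$, and that
$$M=V/U$$
has finite length.

**Proposition 4.2.** *For this pair, $P_+=q$ and $P_-=p$.*

*Proof.* By Lemma 4.1, $\operatorname{Ext}_R(V,N)$ and $\operatorname{Ext}_R(U,N)$ vanish in odd degrees. In each positive even degree they have lengths $q$ and $p$ respectively. So there are exact sequences
$$0\to\operatorname{Ext}^{2j}_R(M,N)\to\operatorname{Ext}^{2j}_R(V,N)\to\operatorname{Ext}^{2j}_R(U,N)\to\operatorname{Ext}^{2j+1}_R(M,N)\to0.$$
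The middle maps form a homomorphism of finitely generated $\mathbb C[\chi_1,\chi_2]$-modules. Its source is killed by $\chi_1$ and its target by $\chi_2$. Its image is killed by both, and so is finite-dimensional. Hence the middle map is zero for $j\gg0$. ∎

For $(p,q)=(2,3)$, the Hilbert functions of $V$ and $U$ are $3,6,6,6,\dots$ and $0,2,4,6,\dots$. Thus $H_M=3+4t+2t^2$. This is the counterexample from the introduction: $r=1$ and $\dim(M\otimes_RN)=\delta=0$, but $P_+=3$ and $P_-=2$.

**Remark 4.3 (the gap in [JST]).** Lemma 3.2 of [JST] asserts that some *bihomogeneous* operator of cohomological degree $2$ is eventually injective on Ext. Prime avoidance gives a linear combination of the $\chi_j$, but that combination need not be bihomogeneous when the $e_j$ differ.

In our example with $p<q$, a bihomogeneous element $g_1\chi_1+g_2\chi_2$ has $g_1\in\mathfrak m$ or $g_2\in\mathfrak m$. In high degrees, $\chi_1$ kills the even part of Ext and $\chi_2$ kills the odd part. So the element is nilpotent on one of these two nonzero parts.

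**Remark 4.4.** The phenomenon is of the kind discovered by Dutta, Hochster and McLaughlin [DHM]. Over the three-dimensional ring $Q_{(x,y,u,v)}/(f_1+f_2)$, each summand of $U$ and $V$ is a quotient by a regular sequence. Hence $M$ has finite projective dimension over that ring, and its intersection multiplicity with $N$ is $q-p$.

### 4.2. Arbitrary degrees and complexity

If $r=c$, then $\Lambda=1$. Take $M=N=\mathbb C$ over $\mathbb C[x_1,\dots,x_c]/(x_1^{e_1},\dots,x_c^{e_c})$.

Suppose $r<c$. Put $\kappa=\min\{r,c-r\}\ge1$, and set $(p_i,q_i)=(e_i,e_{c+1-i})$ for $1\le i\le\kappa$. Cancelling common factors gives $\Lambda=\prod_iq_i/p_i$.

Form $(R,\ U\subseteq V,\ N)$ as the tensor product over $\mathbb C$ of the following data, in disjoint sets of variables.

- For each $i\le\kappa$, take the data of §4.1 over $R_{p_i,q_i}$.
- If $2r>c$, then for each $j$ with $\kappa<j\le c-\kappa$ take the ring $A=\mathbb C[x,y]/(xy^{e_j-1})$, with $U=V=A/(x)$ and $N=A/(y)$.
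- If $2r\le c$, then for each such $j$ take instead $A=\mathbb C[x]/(x^{e_j})$, with $U=V=A$ and $N=\mathbb C$.

The ring $R$ has relations of the required degrees. Put $M=V/U$. Exactly $r$ tensor factors of $V$ have dimension one, and the others have dimension zero. Pass from $U$ to $V$ one tensor factor at a time. In each successive quotient, one of the one-dimensional factors is replaced by a module of finite length. Hence $\dim M\le r-1$.

The module $V$ is a sum of $\prod q_i$ modules as in Lemma 4.1, with $g=d$ and a common index set $I'$ of size $r$. Similarly, $U$ is a sum of $\prod p_i$ shifts of such modules, with $g=d$ and a common index set $I$ of size $r$. Here $|I\cap I'|=r-\kappa$.

The image of $\operatorname{Ext}_R(V,N)\to\operatorname{Ext}_R(U,N)$ is killed by every $\chi_j$ with $j\notin I\cap I'$. It therefore has dimension less than $r$, and does not affect the coefficient of $i^{r-1}$. The four-term sequences, as in Proposition 4.2, show that $(M,N)$ has complexity $r$ and that
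$$\{a_+,a_-\}=\left\{\frac{\prod q_i}{2^{r-1}(r-1)!},\ \frac{\prod p_i}{2^{r-1}(r-1)!}\right\}.$$
So $a_+/a_-$ is $\Lambda$ or $\Lambda^{-1}$.

Since $R$ is Gorenstein, replacing $N$ by its first syzygy $\Omega N$ interchanges $a_+$ and $a_-$. The modules $N^{\oplus j}\oplus(\Omega N)^{\oplus j'}$ therefore realize every ratio $(j\Lambda+j')/(j+j'\Lambda)$ with $j,j'\ge0$ not both zero. These are all the rational numbers in $[\Lambda^{-1},\Lambda]$. This proves Theorem B. ∎

## 5. Sharpness of the hypotheses

The first two examples show that no strict inequality in Theorem A can be made weak. In both, the relations have equal degrees and one of $P_\pm$ is zero.

**Example 5.1.** For $g\ge r\ge1$, let
$$R=\mathbb C[x_1,\dots,x_g,y_1,\dots,y_g]\Big/\Big(\sum_{j=1}^gj^{\,i-1}x_jy_j:\ 1\le i\le r\Big).$$
The relations are independent linear combinations of the regular sequence $x_1y_1,\dots,x_gy_g$, so $d=2g-r$. Take $M=R/(x_1,\dots,x_g)$ and $N=R/(y_1,\dots,y_g)$. By Lemma 4.1, the lengths of Ext have generating series $z^g/(1-z^2)^r$. So the complexity is $r$, and one of $P_\pm$ vanishes.

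At a point $(0,y)$ with at least $r$ nonzero coordinates, the Jacobian has rank $r$, by Vandermonde's determinant. Thus $s_M\le r-1$, and likewise $s_N\le r-1$. Theorem A(2) then forces $s_M=s_N=r-1$. We obtain
$$b=0,\qquad \delta=r,\qquad d-r=2(g-r),\qquad 2(\dim N-r)=d-1-s_M.$$
So the bounds involving $\delta$ in (1) and $\dim N$ in (3) are sharp. Also, the case excluded in (2) fails for every $r$ and every even $d-r\ge0$.

**Example 5.2.** Take the data of §4.1 with $(p,q)=(2,3)$, and adjoin a variable $w$. Regard $M[w]$ and $N[w]$ as modules over the cubic hypersurface
$$A=Q[w]/(wf_1+f_2).$$
Up to shift, each summand of $U[w]$ is $A/J_\alpha A$. This is a quotient by an $A$-regular sequence, so it has finite projective dimension.

Each summand of $V[w]$ has the form $L=T/(u^2-v^2)$, where
$$T=A/J'_\beta A=\mathbb C[u,v,w]/(w(u^2-v^2)).$$
The two generators of $J'_\beta$ form a regular sequence on $A$ and on $N[w]$. Rees's lemma gives $\operatorname{Ext}^{i+2}_A(L,N[w])\cong\operatorname{Ext}^i_T(L,\mathbb C[w])$. The periodic resolution of $L$ over $T$ computes the latter as the cohomology of
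$$\mathbb C[w]\xrightarrow{0}\mathbb C[w]\xrightarrow{w}\mathbb C[w]\xrightarrow{0}\cdots.$$
Hence the pair $(M[w],N[w])$ has $P_+=3$ and $P_-=0$.

Here $r=1$, $d=4$, $\delta=0$ and $\dim M[w]=1$. Along $y=u=0$, the singular locus of $A$ is given by $v=wx=0$. Thus $b$, $s_{M[w]}$ and $s_{N[w]}$ are all at most $r$. Moreover $d-r$ is odd, and $2(\dim M[w]-r)<d-1-s_{N[w]}$. So the condition $r>b$ in (1), and the first inequalities in (2) and (3), cannot be relaxed.

The last example shows that even $r>\dim R$ does not force $a_+=a_-$ when the degrees differ, contrary to [JST, Theorem 4.2(1)].

**Example 5.3.** Take $R=R_{2,3}$, with $M,N$ as in §4.1. Put $N^*=\operatorname{Hom}_R(N,R)$ and $M^\dagger=\operatorname{Ext}^2_R(M,R)$. Gorenstein duality gives $\operatorname{Ext}_R^i(N^*,M^\dagger)\cong\operatorname{Ext}_R^{i+2}(M,N)$.

By the Künneth formula, the pair $(M\otimes_{\mathbb C} N^*,\ N\otimes_{\mathbb C} M^\dagger)$ over $R\otimes_{\mathbb C}R$ has complexity $2$ and
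$$\frac{a_+}{a_-}=\frac{3^2+2^2}{2\cdot3\cdot2}=\frac{13}{12}.$$
Both modules have dimension $2$, and the ring has dimension $4$. So some homogeneous regular sequence $g_1,g_2$ kills both modules.

Suppose a nonzerodivisor $g$ kills both modules of a pair. Passing to the quotient by $g^2$ then divides the generating series of Ext by $1-z^2$. Indeed, if $(\sigma_j)$ is a system of higher homotopies for $g$ on a resolution of the first module, then $(g^j\sigma_j)$ is one for $g^2$. In the resulting Shamash resolution [Ei, §7], the terms with $j\ge1$ become zero after applying Hom into the second module.

Over $(R\otimes_{\mathbb C}R)/(g_1^2,g_2^2)$, our pair therefore has $r=4$, $d=2$ and $a_+/a_-=13/12$.
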